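\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bad}{\mathbf{Bad}}

\begin{document}
\title[A short proof of the small ball estimate for LPP]{A short proof of the
small ball estimate for geodesics in last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

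\begin{abstract}
Let $\Gamma_n$ be the geodesic from $(0,0)$ to $(n,n)$ in exponential last
passage percolation. Basu and Bhatia proved that $\Gamma_n$ stays within
$\delta n^{2/3}$ of the diagonal with probability
$\exp(-\Theta(\delta^{-3/2}))$. We give a short proof of this theorem, valid
as soon as $\delta n^{2/3}$ exceeds an absolute constant. For the lower bound,
which is the harder half, we condition a chain of short geodesics to be heavy
and control all excursions from that chain with one correlation inequality. No
barriers are constructed. We also show that their lower bound of order
$\delta$ for the one point small deviation probability follows from a discrete
intermediate value argument, with no need to force geodesics to coalesce.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of main results}

The small ball problem for a random path asks how unlikely it is that the path
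remains in a tube much narrower than its typical fluctuations. For Brownian
motion on $[0,1]$ and a tube of width $\delta$, the probability is
$\exp(-\Theta(\delta^{-2}))$ \cite{Chu48}: by the Markov property, one pays a
constant factor in each of $\delta^{-2}$ time intervals. A geodesic in last
passage percolation (LPP) is selected by a global optimization, so this
reasoning does not apply to it. Basu and Bhatia \cite{BB} nevertheless
determined its small ball exponent. The purpose of this paper is to give a
simpler proof of their theorem.

Let $\{\omega_v\}_{v\in\Z^2}$ be independent exponential variables of rate one.
The weight of an up-right path $\gamma$ from $u$ to $v$ is
$$\ell(\gamma):=\sum_{x\in\gamma\setminus\{v\}}\omega_x .$$
Leaving out the last vertex makes $\ell$ additive under concatenation. We write
$T_{u,v}$ for the largest weight of such a path, and $\Gamma_{u,v}$ for the
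almost surely unique maximizer, the \emph{geodesic}. The geodesic is the same
under every convention about endpoints. Put $\mathbf n=(n,n)$,
$T_n=T_{\mathbf 0,\mathbf n}$ and $\Gamma_n=\Gamma_{\mathbf 0,\mathbf n}$.

The time and space coordinates of a vertex are $\phi(x,y)=x+y$ and
$\psi(x,y)=x-y$. For a path $\gamma$, let $\gamma(t)$ be the space coordinate
of its vertex at time $t$, and let $\|\gamma\|=\max_t|\gamma(t)|$. The main
result is the following.

\begin{maintheorem}
\label{t:sb}
There are constants $w_0,C,c>0$ such that, whenever $0<\delta\le1$ and
$\delta n^{2/3}\ge w_0$,
$$e^{-C\delta^{-3/2}}\le \P\bigl(\|\Gamma_n\|\le\delta n^{2/3}\bigr)
\le 2e^{-c\delta^{-3/2}}.$$
\end{maintheorem}

This is \cite[Theorem 1]{BB}, with the threshold $n_0(\delta)$ there made
explicit as $(w_0/\delta)^{3/2}$. In particular it covers the regime
$\delta\to0$, $\delta n^{2/3}\to\infty$ discussed in \cite[Section 6.2]{BB}.

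As a complement we treat the one point estimate, \cite[Theorem 2]{BB}. Write
$\llbracket a,b\rrbracket=[a,b]\cap\Z$.

\begin{maintheorem}
\label{t:onepoint}
There is a constant $c>0$, and for each $\epsilon\in(0,1)$ a constant
$C_\epsilon$, such that for all $n\ge1$, $n^{-2/3}\le\delta\le1$ and
$t\in\llbracket\epsilon n,(2-\epsilon)n\rrbracket$,
$$c\delta\le\P\bigl(|\Gamma_n(t)|\le\delta n^{2/3}\bigr)\le C_\epsilon\delta .$$
\end{maintheorem}

In Theorem \ref{t:onepoint} only the proof of the lower bound is new. The
upper bound is deduced from a theorem of Basu, Hoffman and Sly \cite{BHS} just
as in \cite{BB}, and is included for completeness. Neither that theorem nor
Theorem \ref{t:onepoint} is used in the proof of Theorem \ref{t:sb}.

\subsection{Background and related results}
Johansson proved that $T_n$ has Tracy--Widom fluctuations of order $n^{1/3}$
\cite{Jo00}, and identified the transversal exponent $2/3$ in Poissonian LPP
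\cite{J00}. Tail bounds for $T_n$ that are uniform in $n$ are due to Ledoux and
Rider \cite{LR10}. A chaining argument of Basu, Sidoravicius and Sly
\cite{BSS14}, carried out for the exponential model by Basu, Ganguly and Zhang
\cite{BGZ}, converts these into the bound
$\P(\|\Gamma_n\|\ge xn^{2/3})\le Ce^{-cx^3}$. Lower bounds of the same form
were found by Hammond and Sarkar \cite{HS} for Poissonian LPP; see
\cite{Aga,She,AB} for local and one point versions.

These results concern large fluctuations. For small ones, the only complete
proof of Theorem \ref{t:sb} that we know is the original one. There the upper
bound comes from a concentration estimate for the best path in the strip, and
uses that the Tracy--Widom law has negative mean. The lower bound comes from
four families of events. Two of them ($\mathbf{Far}$ and $\mathbf{Close}$)
bound from below the passage times inside the strip between all pairs of points
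on a side. The other two ($\mathbf{Long}$ and $\mathbf{Short}$) form a barrier
outside it. This requires estimates for constrained passage times that are
uniform over endpoints in a parallelogram.

\subsection{Outline of the proofs and new contributions}
The proof of Theorem \ref{t:sb} quotes the one point estimates and the
transversal fluctuation estimate just mentioned. Both are inputs in \cite{BB}
as well. The other estimates collected in \cite[Section 2]{BB}, namely
Propositions 2.2--2.4 and Lemmas 2.6--2.7 there, are not invoked. Below, $r$ is
a length of order $\delta^{3/2}n$.

\subsubsection{Theorem \ref{t:sb}, upper bound}
If $\Gamma_n$ stays in the strip, then no geodesic joining two points on its
left can reach across to its right. In disjoint time intervals these are
independent constraints. This reduction is sketched at the end of
\cite[Section 3]{BB}. It needs a geodesic of length of order $r$ to cross the
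strip with probability bounded below, which is a weak form of the results of
\cite{HS,Aga,She}. We prove this directly by planting a heavy path beyond the
strip, which is also the strategy of \cite{HS}.

\subsubsection{Theorem \ref{t:sb}, lower bound}
Cut the diagonal into blocks of length about $r$, and condition the geodesic of
each block to have excess weight $r^{1/3}$. Call the concatenation of these
geodesics the \emph{spine}. Chaining heavy blocks is a standard device (see
e.g.\ \cite{GH}). We take from \cite{BB} the idea of using it here, and the
observation that a competitor pays $e^{-ck}$ to keep up for $k$ blocks.

The new step is to consider excursions of $\Gamma_n$ from the spine itself,
instead of from a strip. Such an excursion begins and ends on the spine, so the
spine extends it to a heavy path between two \emph{deterministic} block
endpoints. No uniformity over endpoints is then needed. The extended path
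avoids the spine outside its first and last blocks. By the Harris inequality,
the conditioning therefore raises its probability by at most a constant factor,
however long it is. Short and long excursions are thus covered by a single
estimate, and there is a single parameter to choose.

Conditioning on a geodesic and applying a correlation inequality off it is a
known technique; see \cite{BSS19} and \cite[Section 5.3]{BB}. In our setting it
amounts to a case of the BK inequality \cite{BK}. The estimates for different
excursions are combined by the induction behind the Lov\'asz local lemma
\cite{EL}.

\subsubsection{Theorem \ref{t:onepoint}}
Following \cite{BHS,BB}, we average over translates of $\Gamma_n$. For the
lower bound, one needs some translate to pass close to its own diagonal at time
$t$. In \cite{BB} this is arranged by forcing the extreme translates to
coalesce. We observe instead that, because geodesics are ordered, the
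displacement can only decrease in small steps from one translate to the next.
It thus suffices that it changes sign, and symmetry provides this.

\subsection*{Organization of the paper}
Section \ref{s:prelim} states the inputs. The two halves of Theorem \ref{t:sb}
are proved in Sections \ref{s:ub} and \ref{s:lb}, which are independent of each
other. Theorem \ref{t:onepoint} is proved in Section \ref{s:onept}, and Section
\ref{s:dis} has some closing comments.

\section{Moderate deviation estimates and ordering of geodesics}
\label{s:prelim}

Throughout, $C$ and $c$ are positive absolute constants whose values may change
from line to line. We work on the almost sure event that all geodesics are
unique.

\subsection{One point estimates}
The following tail bounds are those of Ledoux and Rider.\footnote{They are
stated in \cite{LR10} for the top eigenvalue of the Laguerre ensemble. By
\cite{Jo00}, this has the law of $T_{\mathbf 0,(a,b)}+\omega_{(a,b)}$ when the
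dimensions are $a+1$ and $b+1$. The independent last weight and the bounded
shift in the centering affect only the constants.}

\begin{proposition}[{\cite[Theorem 2]{LR10}}]
\label{p:tails}
\leavevmode
\begin{enumerate}
\item[(i)] For $n\ge1$ and $0\le x\le n$, we have
$\P(T_n\ge4n+x)\le C\exp(-cx^{3/2}n^{-1/2})$.
\item[(ii)] For positive integers $a,b$ with $1/3\le a/b\le3$ and for $y\ge0$,
we have
$$\P\bigl(T_{\mathbf 0,(a,b)}\le(\sqrt a+\sqrt b)^2-y(a+b)^{1/3}\bigr)
\le Ce^{-cy^3}.$$
\end{enumerate}
\end{proposition}

By \cite[Theorem 1.6]{Jo00}, $2^{-4/3}r^{-1/3}(T_r-4r)$ converges in law to the
GUE Tracy--Widom distribution, whose support is unbounded above. Hence
\begin{equation}
\label{e:p}
p:=\inf_{r\ge1}\P\bigl(T_r\ge4r+r^{1/3}\bigr)>0,
\end{equation}
since each of these probabilities is positive and so is their limit.

\subsection{Transversal fluctuations}
We need the fact that paths which wander far are light.

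\begin{proposition}[{\cite[Proposition 4.7]{BGZ}}]
\label{p:tf}
There is $\xi>0$ such that for all $n\ge1$ and $x\ge0$,
$$\P\bigl(\text{some }\gamma\colon\mathbf 0\to\mathbf n\text{ has }
\|\gamma\|>xn^{2/3}\text{ and }\ell(\gamma)\ge4n-\xi x^2n^{1/3}\bigr)
\le Ce^{-cx^3}.$$
\end{proposition}

In \cite{BGZ} this is stated for $x$ above an absolute constant, and the
prefactor $C$ covers the remaining $x$. Together with Proposition
\ref{p:tails}(ii), it gives
\begin{equation}
\label{e:tf}
\P\bigl(\|\Gamma_n\|\ge xn^{2/3}\bigr)\le Ce^{-cx^3}
\qquad(n\ge1,\ x\ge0).
\end{equation}

\subsection{Ordering}
A subpath of a geodesic is a geodesic. By uniqueness, two geodesics therefore
agree between any two of their common vertices. Two up-right paths cannot
change order without meeting, so we obtain the following standard fact.

\begin{lemma}
\label{l:order}
Let $\sigma,\sigma'$ be geodesics that are both defined at all times in
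$\llbracket s,t\rrbracket$. If $\sigma(s)\le\sigma'(s)$ and
$\sigma(t)\le\sigma'(t)$, then $\sigma\le\sigma'$ throughout
$\llbracket s,t\rrbracket$.
\end{lemma}

\section{Upper bound for the small ball probability}
\label{s:ub}

We first show that a geodesic of length of order $d^{3/2}$ has a fair chance of
moving a distance $d$ to the right.

\begin{lemma}
\label{l:escape}
There are constants $K$ and $q\in(0,1/2]$ such that for every sufficiently
large integer $d$ there is a positive integer $N\le Kd^{3/2}$ with
$\P(\max_t\Gamma_N(t)>d)\ge q$.
\end{lemma}

\begin{proof}
By \eqref{e:tf}, we can fix $L\ge1$ with
$\P(\|\Gamma_r\|\ge Lr^{2/3})\le p/2$ for all $r$. Let
$r=\lfloor(d/L)^{3/2}\rfloor$. For large $d$ we have
$Lr^{2/3}\le d\le2Lr^{2/3}\le r/2$. For an integer $k\ge1$ to be chosen, put
$N=(k+2)r$ and $y_i=(ir+d,ir-d)$, so that $\psi(y_i)=2d$.

Let $\cE$ be the event that some path from $y_1$ to $y_{k+1}$ lies in
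$\{\psi>d\}$ and has weight at least $k(4r+r^{1/3})$. The $k$ geodesics
$\Gamma_{y_i,y_{i+1}}$, $1\le i\le k$, depend on disjoint sets of weights. With
probability at least $p/2$, each of them lies in $\{\psi>d\}$ and has weight at
least $4r+r^{1/3}$. Thus $\P(\cE)\ge(p/2)^k$.

Let $\cF$ be the event that
\begin{enumerate}
\item[(a)] $T_{\mathbf 0,y_1}$ and $T_{y_{k+1},\mathbf N}$ both exceed
$4r-\frac k3r^{1/3}$, and
\item[(b)] every path from $\mathbf 0$ to $\mathbf N$ lying in $\{\psi\le d\}$
has weight less than $4N+\frac k3r^{1/3}$.
\end{enumerate}
Note that
$$\bigl(\sqrt{r+d}+\sqrt{r-d}\bigr)^2\ge4r-2d^2/r\ge4r-8L^2r^{1/3}.$$
So Proposition \ref{p:tails}(ii) shows that the probability of (a) tends to $1$
as $k\to\infty$, uniformly in $d$. By Proposition \ref{p:tails}(i), (b) fails
with probability at most $Ce^{-ck}$. Fix $k$, independent of $d$, such that
$\P(\cF)\ge1/2$.

The event $\cE$ depends only on the weights in
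$\{\psi>d,\ 2r\le\phi<2(k+1)r\}$, and $\cF$ depends only on the other weights.
Hence $\P(\cE\cap\cF)\ge q:=\frac12(p/2)^k$. On $\cE\cap\cF$, concatenation
gives $T_N>4N+\frac k3r^{1/3}$, so by (b) the geodesic $\Gamma_N$ leaves
$\{\psi\le d\}$. The lemma follows with $K=k+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sb}, upper bound]
Let $h=\lceil\delta n^{2/3}\rceil$. If $w_0$ is large, Lemma \ref{l:escape}
applies with $d=3h$ and provides $N\le C\delta^{3/2}n$. Put $a_i=(iN-h,iN+h)$,
so that $\psi(a_i)=-2h$.

Suppose that $\|\Gamma_n\|\le h$. Lemma \ref{l:order} then gives
$\Gamma_{a_{i-1},a_i}\le\Gamma_n$ for $1\le i\le\lfloor n/N\rfloor$, and so
$$\max_t\Gamma_{a_{i-1},a_i}(t)\le h=\psi(a_i)+d
\qquad\text{for all }1\le i\le\lfloor n/N\rfloor .$$
These $\lfloor n/N\rfloor$ events are independent. By translation invariance,
each has probability at most $1-q$. Therefore
\[
\P\bigl(\|\Gamma_n\|\le\delta n^{2/3}\bigr)\le(1-q)^{\lfloor n/N\rfloor}
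\le2e^{-qn/N}\le2e^{-c\delta^{-3/2}}.\qedhere
\]
\end{proof}

\section{Lower bound for the small ball probability}
\label{s:lb}

We define the favourable events and state the one probability estimate that is
needed. We then deduce the lower bound, and prove the estimate last.

\subsection{The spine and its detours}
\label{ss:spine}
Let $r\in\llbracket1,n\rrbracket$ and $M\ge1$. Put $m=\lfloor n/r\rfloor$, let
$n_i=ir$ for $0\le i<m$, and let $n_m=n$. Then $r\le n_i-n_{i-1}\le2r$. Write
$z_i=(n_i,n_i)$, and for $1\le i\le m$ define
$$S_i=\{2n_{i-1}\le\phi<2n_i\},\qquad\gamma_i=\Gamma_{z_{i-1},z_i},\qquad
\cA_i=\bigl\{\ell(\gamma_i)\ge4(n_i-n_{i-1})+r^{1/3}\bigr\}.$$
The \emph{spine} is the concatenation of $\gamma_1,\dots,\gamma_m$. Both
$\gamma_i$ and $\cA_i$ are determined by the weights in the slab $S_i$, and
$\P(\cA_i)\ge p$ by \eqref{e:p}. Let
$$\cA=\cA_1\cap\dots\cap\cA_m,\qquad\Q=\P(\,\cdot\mid\cA).$$
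Then $\P(\cA)\ge p^m$, and distinct slabs are still independent under $\Q$.

Let $1\le i\le j\le m$ and $k=j-i+1$. An \emph{$(i,j)$-detour} is a path $\pi$
from $z_{i-1}$ to $z_j$ such that
$$\|\pi\|>Mr^{2/3}\qquad\text{and}\qquad
\ell(\pi)\ge4(n_j-n_{i-1})+kr^{1/3}.$$
Let $V_{i,j}=\bigcup_{i<l<j}(\gamma_l\cap S_l)$ be the part of the spine in the
slabs strictly between $S_i$ and $S_j$; it is empty if $k\le2$. Define
$$\Bad_{i,j}=\{\text{some $(i,j)$-detour is disjoint from }V_{i,j}\}.$$
This event is determined by the weights in $S_i\cup\dots\cup S_j$. The
following estimate is proved in Section \ref{ss:bad}.

\begin{lemma}
\label{l:bad}
There are absolute constants $C_0,c_0>0$ such that
$\Q(\Bad_{i,j})\le C_0e^{-c_0(k+M)}$ for all $n,r,M,i,j$ as above.
\end{lemma}

\subsection{Proof of Theorem \ref{t:sb}, lower bound}
We check first that excluding these events confines the geodesic.

\begin{lemma}
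\label{l:det}
If $\cA$ occurs and no $\Bad_{i,j}$ occurs, then $\|\Gamma_n\|\le Mr^{2/3}$.
\end{lemma}

\begin{proof}
Suppose that $\cA$ occurs and that some $x\in\Gamma_n$ has
$|\psi(x)|>Mr^{2/3}$. If $x\in\gamma_i$ for some $i$, then $\gamma_i$ is an
$(i,i)$-detour, and $\Bad_{i,i}$ occurs.

Otherwise, let $u$ be the last vertex of $\Gamma_n$ before $x$ that lies on the
spine, and let $v$ be the first such vertex after $x$. Define $i\le j$ by
$$2n_{i-1}\le\phi(u)<2n_i,\qquad2n_{j-1}<\phi(v)\le2n_j.$$
Let $\pi$ follow the spine from $z_{i-1}$ to $u$, then $\Gamma_n$ from $u$ to
$v$, and then the spine from $v$ to $z_j$. Its middle piece is a geodesic, so
it weighs at least as much as the piece of the spine from $u$ to $v$. Thus
$\ell(\pi)\ge\ell(\gamma_i)+\dots+\ell(\gamma_j)$. Since $\cA$ occurs and
$x\in\pi$, the path $\pi$ is an $(i,j)$-detour. All vertices of $V_{i,j}$ have
times strictly between $\phi(u)$ and $\phi(v)$, and at those times $\pi$ is off
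the spine. Hence $\Bad_{i,j}$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sb}, lower bound]
Let $\theta=e^{-c_0/2}$ and $b_k=C_0e^{-c_0(k+M)}$. Fix the absolute constant
$M\ge1$ so large that
\begin{equation}
\label{e:M}
\sum_{k\ge1}b_k\theta^{1-k}\le1-\theta .
\end{equation}
This is possible because the sum equals
$C_0e^{-c_0M}\theta^2/(1-\theta)$. Take $w_0\ge M$ and
$r=\lfloor(\delta/M)^{3/2}n\rfloor$. Then $1\le r\le n$,
$Mr^{2/3}\le\delta n^{2/3}$ and $m\le2(M/\delta)^{3/2}$.

For $0\le j\le m$, let $\cG_j$ be the event that no $\Bad_{i,l}$ with
$1\le i\le l\le j$ occurs. Let $g_j=\Q(\cG_j)$, so that $g_0=1$. We show by
induction that
\begin{equation}
\label{e:ind}
g_j\ge\theta g_{j-1}\qquad(1\le j\le m).
\end{equation}
On $\cG_{j-1}\setminus\cG_j$, there is $k\in\llbracket1,j\rrbracket$ for which
$\Bad_{j-k+1,j}$ occurs, and $\cG_{j-k}$ occurs as well. These two events
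depend on disjoint sets of slabs, so they are independent under $\Q$. The
induction hypothesis gives $g_{j-k}\le\theta^{1-k}g_{j-1}$. By Lemma
\ref{l:bad} and \eqref{e:M},
$$g_{j-1}-g_j\le\sum_{k=1}^jb_kg_{j-k}
\le g_{j-1}\sum_{k=1}^jb_k\theta^{1-k}\le(1-\theta)g_{j-1},$$
which is \eqref{e:ind}. Now Lemma \ref{l:det} yields
\[
\P\bigl(\|\Gamma_n\|\le\delta n^{2/3}\bigr)\ge\P(\cA)\,\Q(\cG_m)
\ge(p\theta)^m\ge e^{-C\delta^{-3/2}}.\qedhere
\]
\end{proof}

\subsection{The probability of a detour}
\label{ss:bad}

\begin{proof}[Proof of Lemma \ref{l:bad}]
Let $\cD$ be the event that an $(i,j)$-detour exists, and let
$N=n_j-n_{i-1}\in[kr,2kr]$. Proposition \ref{p:tails}(i) with $x=kr^{1/3}$
gives $\P(\cD)\le Ce^{-ck}$. A detour has weight at least $4N$, and
$Mr^{2/3}\ge M(2k)^{-2/3}N^{2/3}$, so Proposition \ref{p:tf} gives
$\P(\cD)\le Ce^{-cM^3/k^2}$. Using the first bound when $k\ge M$ and the second
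when $k<M$, we get
\begin{equation}
\label{e:D}
\P(\cD)\le Ce^{-c(k+M)}.
\end{equation}

It remains to account for the conditioning. Let $\cA'=\bigcap_{i<l<j}\cA_l$,
which is the sure event if $k\le2$. For each of the finitely many possible
values $V$ of $V_{i,j}$, put
$$\cE_V=\cA'\cap\{V_{i,j}=V\},\qquad
\cD_V=\{\text{some $(i,j)$-detour is disjoint from }V\}.$$
The set $V$ prescribes a path from $z_{l-1}$ to $z_l$ for each $i<l<j$. The
event $\cE_V$ says that each of these paths reaches its weight threshold and
outweighs all other paths with the same endpoints. Once the weights on $V$ are
fixed, $\cE_V$ is therefore decreasing in the remaining weights. The event
$\cD_V$ is increasing in the remaining weights and does not depend on those on
$V$. Apply the Harris inequality \cite{Har} conditionally on the weights on
$V$, and then average over them. This gives
$$\P(\cE_V\cap\cD_V)\le\P(\cE_V)\,\P(\cD_V)\le\P(\cE_V)\,\P(\cD).$$
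Summing over $V$, we obtain $\P(\cA'\cap\Bad_{i,j})\le\P(\cA')\P(\cD)$. Since
the slabs are independent,
$$\Q(\Bad_{i,j})
=\frac{\P(\cA_i\cap\dots\cap\cA_j\cap\Bad_{i,j})}{\P(\cA_i\cap\dots\cap\cA_j)}
\le\frac{\P(\cA'\cap\Bad_{i,j})}{p^2\,\P(\cA')}\le p^{-2}\,\P(\cD).$$
The lemma now follows from \eqref{e:D}.
\end{proof}

This completes the proof of Theorem \ref{t:sb}.

\section{One point small deviation estimates}
\label{s:onept}

Fix $n$, a time $t\in\llbracket0,2n\rrbracket$ and an integer $h\ge1$. For
$j\ge0$ put
$$u_j=(jh,-jh),\qquad\Gamma^j=\Gamma_{u_j,u_j+\mathbf n},\qquad
D_j=\Gamma^j(t)-2jh.$$
Each $D_j$ has the law of $\Gamma_n(t)$. Lemma \ref{l:order} gives
$\Gamma^j\le\Gamma^{j+1}$, and hence
\begin{equation}
\label{e:step}
D_{j+1}\ge D_j-2h.
\end{equation}
For Theorem \ref{t:onepoint} we take $h=\lfloor\delta n^{2/3}\rfloor$, which is
at least $\delta n^{2/3}/2$. The event in the theorem is then
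$\{|\Gamma_n(t)|\le h\}$.

\subsection{Proof of Theorem \ref{t:onepoint}, lower bound}
By \eqref{e:tf}, the next proposition applies with $W=Cn^{2/3}$ for a large
constant $C$, and it gives the required bound.

\begin{proposition}
\label{p:ivt}
Suppose that $W\ge2$ and $\P(\|\Gamma_n\|\ge W)\le1/16$. If $h\le W$, then
$$\P(|\Gamma_n(t)|\le h)\ge\frac h{24W}.$$
\end{proposition}

\begin{proof}
Let $J=\lceil W/h\rceil$. For $j\in\{0,J\}$, let $\sigma^j$ be the heaviest
path from $u_j$ to $u_j+\mathbf n$ within the strip $\{|\psi-2jh|<W\}$. The two
strips are disjoint, so $\sigma^0(t)$ and $\sigma^J(t)-2Jh$ are independent.
Each has a symmetric law, by reflection in the central line of its strip.
Moreover $\P(\sigma^j\ne\Gamma^j)\le1/16$. It follows that
$$\P(D_0\ge0,\ D_J\le0)\ge\frac14-\frac2{16}=\frac18 .$$
On this event, let $j\le J$ be the first index with $D_j\le h$. Then
$D_j\ge-h$: this is clear if $j=0$, and follows from \eqref{e:step} otherwise.
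A union bound over $j$ gives $(J+1)\,\P(|\Gamma_n(t)|\le h)\ge1/8$. Finally,
$J+1\le3W/h$.
\end{proof}

\subsection{Proof of Theorem \ref{t:onepoint}, upper bound}
Here we follow \cite{BHS} and \cite[Section 5.1]{BB}. Let $\cN_s$ be the
largest number of pairwise disjoint geodesics from
$\{\phi=0,\,|\psi|\le s^{2/3}\}$ to $\{\phi=2s,\,|\psi|\le s^{2/3}\}$. By
\cite[Theorem 2]{BHS} and the observation following it,
\begin{equation}
\label{e:bhs}
\sup_{s\ge1}\E\,\cN_s<\infty .
\end{equation}

First let $t=2s$ be even, with $\rho:=\min\{s,n-s\}\ge1$, and put
$J=\lfloor\rho^{2/3}/(4h)\rfloor$. Among the geodesics $\Gamma^{2j}$,
$0\le j<J$, keep those with $|D_{2j}|\le h$, and list them from left to right
as $\sigma_1,\dots,\sigma_Z$. At the times $0$, $t$ and $2n$ they lie in
$\{|\psi|\le\rho^{2/3}\}$. Their positions at time $t$ are distinct, so no two
of them meet both before and after time $t$.

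Consequently, for each $a<Z$, the path $\sigma_a$ lies strictly to the left of
$\sigma_{a+1}$, and hence of all later ones, either throughout
$\llbracket0,t\rrbracket$ or throughout $\llbracket t,2n\rrbracket$. This shows
that $Z-1\le\cN_s+\cN'$, where $\cN'$ has the law of $\cN_{n-s}$. By
\eqref{e:bhs},
$$(J+1)\,\P(|\Gamma_n(t)|\le h)\le\E Z+1\le C,$$
and so $\P(|\Gamma_n(t)|\le h)\le Ch\rho^{-2/3}$.

For odd $t$, the event $|\Gamma_n(t)|\le h$ implies $|\Gamma_n(t-1)|\le2h$, and
we apply the even case. If $n\ge2/\epsilon$, then $\rho\ge\epsilon n/4$ in both
cases, and the upper bound follows. For $n<2/\epsilon$ it holds on enlarging
$C_\epsilon$, because $\delta\ge n^{-2/3}$. \qed

\section{Concluding remarks}
\label{s:dis}

The two lower bounds rest on different features of the model. Section
\ref{s:lb} makes no direct use of planarity. It needs only the independence of
the weights, the bound \eqref{e:p}, and the unconditional estimate \eqref{e:D}.
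Proposition \ref{p:ivt} depends on planarity but not on exact solvability, and
its proof holds unchanged for i.i.d.\ weights with any continuous law.

We have not tried to optimize constants. In particular, the argument does not
decide whether $\delta^{3/2}\log\P(\|\Gamma_n\|\le\delta n^{2/3})$ converges
when $n\to\infty$ and then $\delta\to0$.

\end{document}
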